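\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Strichartz estimates for a time-periodic metric]
{A short proof of global Strichartz estimates for the wave equation
with a time-periodic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kian's global Strichartz estimates for
$\partial_t^2u-\Div_x(a(t,x)\nabla_xu)=0$ in odd dimensions, where $a$ is
periodic in $t$, equals $1$ for large $|x|$, and the Lax--Phillips operator of
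one period has its spectrum in the open unit disc. The proof uses no parametrix
and no oscillatory integral, and it assumes no Strichartz estimate, even for
the free equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ be odd. We study the solutions of
\begin{equation}\label{cauchy}
\left\{\begin{array}{l}
Lu:=\partial_t^2u-\Div_x(a(t,x)\nabla_xu)=0,\quad (t,x)\in\R^{1+n},\\
(u,u_t)(s,\cdot)=f=(f_1,f_2),
\end{array}\right.
\end{equation}
where $a\in C^\infty(\R^{1+n})$ and, for some positive $c_0,C_0,\rho,T$,
\begin{equation}\label{metric}
c_0\leq a\leq C_0,\qquad a(t,x)=1\ \text{ for }|x|\geq\rho,\qquad
a(t+T,x)=a(t,x).
\end{equation}
The data lie in the energy space $\cH=\dot H^1(\R^n)\times L^2(\R^n)$, with norm
$\|f\|^2=\|\nabla f_1\|_{L^2}^2+\|f_2\|_{L^2}^2$ and dense subspace
$\cD=C_0^\infty(\R^n)\times C_0^\infty(\R^n)$. We write $\U(t,s)f=(u,u_t)(t)$
for the propagator of \eqref{cauchy}, and $U_0(t)$ for the unitary group that
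corresponds to $a=1$.

Fix $b\geq\rho$. The outgoing and incoming spaces of Lax and Phillips are
\[
D_\pm=\{f\in\cH:\ (U_0(t)f)_1(x)=0\ \text{ for }|x|<\pm t+b\}.
\]
Let $P_\pm$ be the orthogonal projection onto $D_\pm^\perp$, and put
\[
M=\U(T,0),\qquad Z=P_+MP_-.
\]
Kian \cite{Ki} obtained global Strichartz estimates for \eqref{cauchy} under two
hypotheses. The first, (H1), asks that the null bicharacteristics of $L$ be
non-trapped. The second concerns the spectrum of $Z$:
\begin{equation}\tag{H2}
\sigma(Z)\cap\{\zeta\in\mathbb C:\ |\zeta|\geq1\}=\varnothing.
\end{equation}
We prove his theorem in the following form.

\begin{Thm}\label{main}
Suppose that \eqref{metric} holds and that {\rm(H2)} holds for some $b\geq\rho$.
Let
\begin{equation}\label{pq}
2\leq p\leq\infty,\qquad 2\leq q<\infty,\qquad \frac1p+\frac nq=\frac n2-1.
\end{equation}
There is a constant $C$ such that, for every $f\in\cH$, the solution of
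\eqref{cauchy} with $s=0$ satisfies
\[
\|u\|_{L^p(\R^+,L^q(\R^n))}
+\sup_{t\geq0}\big(\|u(t)\|_{\dot H^1}+\|u_t(t)\|_{L^2}\big)
\leq C\big(\|f_1\|_{\dot H^1}+\|f_2\|_{L^2}\big).
\]
\end{Thm}

\begin{rem}
Condition \eqref{pq} allows $6\leq q<\infty$ when $n=3$, and
$\frac{2n}{n-2}\leq q\leq\frac{2n}{n-3}$ when $n\geq5$. Theorem 1 of \cite{Ki}
covers the interiors of these intervals. The pair $(p,q)=(2,\infty)$ for $n=3$
is not admissible in \cite{Ki} either; for this pair the estimate fails already
when $a=1$ (see \cite{KM}).
\end{rem}

\begin{rem}
We do not need (H1). In \cite{Ki} it makes a power of $Z$ compact, so that (H2)
becomes a condition on resonances. Here we use only that the spectral radius of
$Z$ is less than $1$, which is (H2) itself since $\sigma(Z)$ is compact.
\end{rem}

\begin{rem}
The proof also applies when $a$ is a real symmetric matrix satisfying
\eqref{metric}, with $a^{-1}$ and $\sqrt a$ in Section 4 read as matrices.
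\end{rem}

The proof in \cite{Ki} follows the scheme of Smith and Sogge \cite{SS}, Burq
\cite{Bu} and Petkov \cite{Pe2}. It joins local Strichartz estimates to the free
ones by means of cut-offs, local energy decay and the Christ--Kiselev lemma. The
local estimates come from a Fourier integral parametrix and the results of
Kapitanski \cite{Ka}; see also \cite{MSS}. For much more general metrics,
Metcalfe and Tataru \cite{MT} pass from local energy estimates to Strichartz
estimates through a phase space parametrix.

We shorten both the global and the local step. In Sections 2 and 3 we write $u$
as a free wave plus one scattered wave for each period. A linear recursion
governed by $Z$ shows that the sizes of these waves are square summable, and by
Huygens' principle they are supported in shells of bounded overlap. Summing over
time slabs with the help of Huygens' principle and $p,q\geq2$ is an idea of
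\cite{SS}. The invariance properties of $D_\pm$ that we verify are familiar from
Lax--Phillips theory \cite{LP,CS,Pe1}.

In Section 4 we prove the local estimate. The strategy is due to Klainerman
\cite{Kl2} (see also \cite{Wo}): one obtains dispersion by applying vector
fields to data concentrated at one wavelength, and then runs a $TT^*$ argument
through the energy identity. For variable coefficients, \cite{Kl2} builds its
vector fields from an optical function and has to control the geometry of the
null cones. We observe that for a smooth metric the flat Lorentz and scaling
fields suffice, provided they are taken in space-time normal coordinates centered
at the source. The only geometry required is the Gauss lemma. Commutation with
fields tangent to a characteristic cone is also a classical tool in the study of
conormal regularity \cite{Be}.

Besides Huygens' principle and the basic theory of the Cauchy problem
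(existence, uniqueness, finite speed of propagation, energy estimates on bounded
intervals), we quote four textbook facts, each stated where it is used. They are
the free translation representation, the Gauss lemma, the Klainerman--Sobolev
inequality and the Littlewood--Paley inequality.

\section{Square summability of the local energy}

Since $n$ is odd, there is a unitary map from $\cH$ onto
$L^2(\R_r\times S^{n-1})$ which turns $U_0(t)$ into translation to the right by
$t$ in the variable $r$, and $D_\pm$ into the space of functions supported in
$\{\pm r\geq b\}$. This is the translation representation of the free wave
equation \cite[Chapter IV]{LP}. In it, $P_+$ and $P_-$ are the multiplications by
the indicator functions of $\{r<b\}$ and $\{r>-b\}$. Let $\Pi$ be the projection
given by the indicator function of $\{-b-T<r<b\}$. We read off that $U_0(T)$
maps each of $D_+$ and $D_-^\perp$ into itself, that
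\[
P_+P_-=P_-P_+,\qquad \Pi P_+=\Pi,\qquad \ker\Pi=D_+\oplus U_0(-T)D_-,
\]
and that
\begin{equation}\label{freesum}
\sum_{k\geq0}\|\Pi U_0(kT)f\|^2\leq\Big(2+\frac{2b}T\Big)\|f\|^2.
\end{equation}

The wave scattered during the first period is $W(t)f$, where
\[
W(t)=\begin{cases}
0,& t\leq0,\\
\U(t,0)-U_0(t),& 0\leq t\leq T,\\
U_0(t-T)\big(M-U_0(T)\big),& t\geq T.
\end{cases}
\]

\begin{lem}\label{W}
The operators $W(t)$ have the following properties.
\begin{itemize}
\item[(i)] $W(t)=W(t)\Pi$.
\item[(ii)] The range of $W(T)$ is contained in $D_-^\perp$.
\item[(iii)] For $f\in\cD$, $W(t)f$ is supported in
$\{x:\ \big||x|-t\big|\leq\rho+T\}$.
\item[(iv)] $\U(t,0)=U_0(t)+\sum_{k\geq0}W(t-kT)M^k$ for $t\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
If $f\in D_+$ or $f\in U_0(-T)D_-$, the free wave with data $f$ vanishes on
$[0,T]\times\{|x|<b\}$. It therefore solves $Lu=0$ for $0\leq t\leq T$, and
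$W(t)f=0$ for all $t$ by uniqueness. This proves (i).

For the other assertions we may assume, by density, that $f\in\cD$. Let $u$ solve
\eqref{cauchy} with $s=0$, and put
$G_f(\tau)=\big(0,\Div_x((a-1)\nabla_xu)(\tau)\big)$. This pair is supported in
$\{|x|\leq\rho\}$. For $t\geq0$, Duhamel's formula gives
\begin{align}
\U(t,0)f&=U_0(t)f+\int_0^tU_0(t-\tau)G_f(\tau)\dd\tau,\label{duh1}\\
W(t)f&=\int_0^{\min(t,T)}U_0(t-\tau)G_f(\tau)\dd\tau.\label{duh2}
\end{align}
If $g\in D_-$ and $\tau\leq T$, then $U_0(\tau-T)g$ vanishes for $|x|<b$. Hence
\[
\langle W(T)f,g\rangle=\int_0^T\langle G_f(\tau),U_0(\tau-T)g\rangle\dd\tau=0,
\]
which is (ii). By Huygens' principle the integrand in \eqref{duh2} is supported
where $\big||x|-(t-\tau)\big|\leq\rho$, and (iii) follows. For (iv), cut the
integral in \eqref{duh1} at the multiples of $T$ and note that
$G_f(\tau+kT)=G_{M^kf}(\tau)$ by periodicity.
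\end{proof}

\begin{Thm}\label{sum}
If {\rm(H2)} holds, then $\sum_{k\geq0}\|\Pi M^kf\|^2\leq C\|f\|^2$ for all
$f\in\cH$.
\end{Thm}

\begin{proof}
By Lemma \ref{W}(i) and (ii), $M=U_0(T)+W(T)$ maps each of $D_+$ and $D_-^\perp$
into itself. In particular $P_+M=P_+MP_+$. The differences $e_k=M^kf-U_0(kT)f$
satisfy
\[
e_0=0,\qquad e_{k+1}=Me_k+g_k,\qquad g_k=W(T)\Pi U_0(kT)f\in D_-^\perp.
\]
Thus $e_k\in D_-^\perp$ for all $k$, and $P_+Me_k=P_+MP_+P_-e_k=ZP_+e_k$. It
follows that
\[
P_+e_k=\sum_{j=0}^{k-1}Z^{k-1-j}P_+g_j.
\]
The sequence $\|Z^k\|$ is summable, by (H2) and the spectral radius formula.
Young's inequality for sequences and \eqref{freesum} therefore give
$\sum_k\|P_+e_k\|^2\leq C\|f\|^2$. Since $\Pi M^kf=\Pi P_+e_k+\Pi U_0(kT)f$, a
second use of \eqref{freesum} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need the following local estimate. Its proof, in Section 4, is independent of
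Sections 2 and 3.

\begin{Thm}\label{local}
Assume \eqref{metric} and \eqref{pq}. Then the solution of \eqref{cauchy} with
$s=0$ satisfies $\|u\|_{L^p([0,T],L^q)}\leq C\|f\|$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
For a function $v:\R^+\to\cH$ with first component $(v)_1$, put
\[
\|v\|_X=\|(v)_1\|_{L^p(\R^+,L^q)}+\sup_{t\geq0}\|v(t)\|.
\]
We have to show that $\|\U(\cdot,0)f\|_X\leq C\|f\|$, and we may take $f\in\cD$.

If $u_0$ is a free wave, so is $u_0(\lambda t,\lambda x)$. Apply Theorem
\ref{local} with $a=1$ to this function. By \eqref{pq} the powers of $\lambda$
cancel, and letting $\lambda\to\infty$ we get $\|U_0(\cdot)f\|_X\leq C\|f\|$.
Together with Theorem \ref{local} for the given $a$ and the energy estimate on
$[0,T]$, this shows that $\|W(\cdot)g\|_X\leq C\|g\|$ for $g\in\cH$. By Lemma
\ref{W}(i), the waves $v_k(t)=W(t-kT)M^kf$ then satisfy
\[
\|v_k\|_X\leq C\|\Pi M^kf\|.
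\]

By Lemma \ref{W}(iii), for each $t$ a point $x$ lies in the support of at most
$N=3+2\rho/T$ of the $v_k(t)$. Hence $|\sum_kv_k|^2\leq N\sum_k|v_k|^2$
pointwise for each component, and likewise for the gradients. As $p,q\geq2$,
Minkowski's inequality and Theorem \ref{sum} give
\[
\Big\|\sum_{k\geq0}v_k\Big\|_X^2\leq C\sum_{k\geq0}\|v_k\|_X^2
\leq C\sum_{k\geq0}\|\Pi M^kf\|^2\leq C\|f\|^2.
\]
We conclude with Lemma \ref{W}(iv).
\end{proof}

\section{Local Strichartz estimates}

By \eqref{metric}, $a$ and $a^{-1}$ are bounded on $\R^{1+n}$ together with all
their derivatives. Fix an even function $\psi\in C_0^\infty(\{|x|<1/2\})$ with
$\psi\geq0$ and $\int\psi=1$, and put $\psi_h(x)=h^{-n}\psi(x/h)$ for
$0<h\leq1$. No constant below depends on $h$.

\subsection{A dispersive estimate by vector fields}

Let $z=(z^0,z')$ be coordinates on $\R^{1+n}$ and
$\partial_\mu=\partial/\partial z^\mu$. We raise and lower indices with
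$m=\operatorname{diag}(1,-1,\dots,-1)$, sum over repeated indices, and write
$\Box=m^{\mu\nu}\partial_\mu\partial_\nu$. The letter $\Gamma$ stands for any of
the fields
\[
h\partial_\mu,\qquad \Omega_{\mu\nu}=z_\mu\partial_\nu-z_\nu\partial_\mu,\qquad
S=z^\mu\partial_\mu,
\]
and $\Gamma^I$ for a product of $|I|$ of them. A commutator $[\Gamma,\Gamma']$ is
a linear combination of these fields, and $[\Gamma,\partial_\mu]$ is a linear
combination of the $\partial_\nu$, with constant coefficients independent of $h$.
Moreover $[\Box,\Gamma]=\kappa\Box$, where $\kappa=2$ for $S$ and $\kappa=0$
otherwise.

The Klainerman--Sobolev inequality (\cite{Kl1}, \cite[Section 6.5]{Ho}) states
that any function $v$ which is smooth in a slab $|z^0|<\varepsilon$ and vanishes
for large $|z'|$ satisfies there
\begin{equation}\label{KS}
|v(z)|\leq C_nh^{-\frac n2}\Big(1+\frac{|z^0|}h\Big)^{-\frac{n-1}2}
\sum_{|I|\leq n}\|\Gamma^Iv(z^0,\cdot)\|_{L^2(\R^n)}.
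\end{equation}
It is usually written for $h=1$; the dilation $z\mapsto hz$ gives \eqref{KS}.

Call a function \emph{regular} if it is bounded together with all its
derivatives, uniformly in $h$ and in any other parameters.

\begin{lem}\label{commute}
On a ball centered at $z=0$, let
$L=\Box+\gamma^{\mu\nu}\partial_\mu\partial_\nu+\ell^\mu\partial_\mu$ have
regular coefficients, and suppose that $\gamma^{\mu\nu}z_\nu=0$. Then every
smooth solution of $Lw=0$ satisfies
\[
|L\Gamma^Iw|\leq C_I\sum_{|J|\leq|I|}|\nabla_z\Gamma^Jw|.
\]
\end{lem}

\begin{proof}
Let $\cE_j$ be the set of operators $\sum_{|J|\leq j}c_J^\mu\partial_\mu\Gamma^J$
with regular coefficients. The commutation relations give
$\Gamma\cE_j\subset\cE_{j+1}$ and $[\Gamma,\cE_1]\subset\cE_1$.

Fix $\mu$ and put $Y^\nu=\gamma^{\mu\nu}$. Differentiating $Y^\nu z_\nu=0$ gives
$Y^\alpha=-z_\nu\partial^\alpha Y^\nu$. As in the proof of the Poincar\'e lemma,
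we deduce
\[
Y^\alpha(z)=\int_0^1\frac{\mathrm d}{\mathrm d\tau}
\big(\tau Y^\alpha(\tau z)\big)\dd\tau=z_\nu(c^{\nu\alpha}-c^{\alpha\nu}),
\quad c^{\nu\alpha}=\int_0^1\tau(\partial^\nu Y^\alpha)(\tau z)\dd\tau.
\]
Thus $Y^\alpha\partial_\alpha\partial_\mu
=c^{\nu\alpha}\Omega_{\nu\alpha}\partial_\mu\in\cE_1$ for each $\mu$, and
$L-\Box\in\cE_1$. Consequently
\[
L\Gamma-(\Gamma+\kappa)L=[L-\Box,\Gamma]-\kappa(L-\Box)\in\cE_1.
\]
Applying this to $\Gamma^Iw$, we find by induction on $|I|$ that
$L\Gamma^Iw\in\cE_{|I|}w$.
\end{proof}

Let $V(t,s)g$ denote the first component of $\U(t,s)(0,g)$.

\begin{Thm}\label{disp}
There is $\delta\in(0,1]$ such that, whenever $0\leq t-s\leq\delta$ and
$0<h\leq1$,
\[
\|\partial_tV(t,s)(\psi_h*g)\|_{L^\infty}
\leq Ch^{-n}\Big(1+\frac{t-s}h\Big)^{-\frac{n-1}2}\|g\|_{L^1}.
\]
\end{Thm}

\begin{proof}
Let $w(t)=V(t,s)\psi_h(\cdot-y)$. By superposition it is enough to prove,
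uniformly in $(s,y)$, that
\begin{equation}\label{goal}
|w_t(t,x)|\leq Ch^{-n}\Big(1+\frac{|t-s|}h\Big)^{-\frac{n-1}2},\qquad
|t-s|\leq\delta.
\end{equation}
By finite speed of propagation,
\begin{equation}\label{support}
|x-y|\leq h+\sqrt{C_0}\,|t-s|\quad\text{on }\supp w.
\end{equation}
For $|t-s|\leq1$ and $|\alpha|\geq1$, the energy estimates bound
$\|\partial_{t,x}^\alpha w(t)\|_{L^2}$ by
$C_\alpha\|\psi_h\|_{H^{|\alpha|-1}}\leq C_\alpha h^{1-n/2-|\alpha|}$. The
rescaled Sobolev inequality
$\|v\|_{L^\infty}\leq Ch^{-n/2}\sum_{j\leq n}h^j\|\nabla_x^jv\|_{L^2}$ then gives
\begin{equation}\label{crude}
|\partial_{t,x}^\alpha w|\leq C_\alpha h^{1-n-|\alpha|},\qquad
|\alpha|\geq1,\quad |t-s|\leq1.
\end{equation}

\emph{Normal coordinates.} The principal part of $L$ is that of the wave operator
of the Lorentzian metric $\mathbf g=\mathrm dt^2-a^{-1}\mathrm dx\cdot\mathrm dx$.
Using its exponential map, define $z$ by
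\[
(t,x)=\exp_{(s,y)}\big(z^0,\sqrt{a(s,y)}\,z'\big).
\]
By the bounds on $a$ and the inverse function theorem, this is a chart on
$|z|<R$ for every small $R$, and it covers a ball of fixed radius about $(s,y)$.
The Jacobian matrix and its inverse are regular, and $|z|$ is comparable to
$|t-s|+|x-y|$. All of this is uniform in $(s,y)$. We also have
$t-s=z^0+O(|z|^2)$.

Let $m^{\mu\nu}+\gamma^{\mu\nu}$ be the inverse of the matrix
$\mathbf g_{\mu\nu}(z)$ of $\mathbf g$ in this chart. Then $\gamma(0)=0$, and
$L=\Box+\gamma^{\mu\nu}\partial_\mu\partial_\nu+\ell^\mu\partial_\mu$ with
regular coefficients. The Gauss lemma \cite[Chapter 5]{ON} states that
$\mathbf g_{\mu\nu}(z)z^\nu=m_{\mu\nu}z^\nu$ in normal coordinates. Equivalently
$\gamma^{\mu\nu}z_\nu=0$, so Lemma \ref{commute} applies.

By \eqref{support}, the points of $\supp w$ in the chart satisfy
$|z|\leq C(h+|z^0|+|z|^2)$. We fix $R\leq1$ so small that the last term can be
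absorbed. Then, for some $C_1\geq1$,
\begin{equation}\label{cone}
|z|\leq C_1(h+|z^0|)\quad\text{on }\supp w\cap\{|z|<R\}.
\end{equation}
We also require $|t-s|\leq1$ and $\sum|\gamma^{\mu\nu}|\leq1/2$ for $|z|<R$. Put
$\varepsilon=R/(4C_1)$ and suppose for now that $h\leq\varepsilon$. In the slab
$|z^0|<\varepsilon$, the function $w$ vanishes for $R/2<|z|<R$, and we extend it
by zero to the whole slab.

\emph{Energy estimate.} For $|\tau|<\varepsilon$ let
\[
A(\tau)=\sum_{|I|\leq n}\|\nabla_z\Gamma^Iw\|_{L^2(\{z^0=\tau\})}.
\]
On $z^0=0$ the support of $w$ lies in $|z|\leq C_1h$, where the coefficients of
the fields $\Gamma$, which are affine, are $O(h)$. So \eqref{crude} and the chain
rule give $|\nabla_z\Gamma^Iw|\leq Ch^{-n}$ there, and $A(0)\leq Ch^{-n/2}$.
Since $\sum|\gamma^{\mu\nu}|\leq1/2$, the ordinary energy inequality for $L$
holds on the slices $z^0=\tau$ (see \cite[Section 6.3]{Ho}). Applied to the
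functions $\Gamma^Iw$ and combined with Lemma \ref{commute}, it yields
\[
A(\tau)\leq CA(0)+C\Big|\int_0^\tau A(\tau')\dd\tau'\Big|.
\]
Hence $A(\tau)\leq Ch^{-n/2}$ by Gronwall's lemma. Now apply \eqref{KS} to
$v=\partial_\mu w$ and commute $\partial_\mu$ with $\Gamma^I$. We obtain
\begin{equation}\label{decay}
|\nabla_zw(z)|\leq Ch^{-n}\Big(1+\frac{|z^0|}h\Big)^{-\frac{n-1}2},\qquad
|z^0|<\varepsilon.
\end{equation}

\emph{Conclusion.} By \eqref{support} we can choose $\delta\leq\varepsilon$ such
that, for $h\leq\delta$, all points of $\supp w$ with $|t-s|\leq\delta$ lie in
the part $|z|<\varepsilon$ of the chart. At these points
$|t-s|\leq C(h+|z^0|)$ by \eqref{cone}, so \eqref{decay} implies \eqref{goal}.
For $h>\delta$, \eqref{goal} follows from \eqref{crude}.
\end{proof}

\subsection{Dyadic decomposition}

Choose a real even $\beta\in C_0^\infty(\R^n)$, supported in
$1/2\leq|\xi|\leq2$, with $\sum_{j\in\mathbb Z}\beta(2^{-j}\xi)=1$ for
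$\xi\neq0$. For $2\leq q<\infty$ and Schwartz functions $v$, the
Littlewood--Paley inequality \cite[Chapter 2]{BCD} reads
$\|v\|_{L^q}^2\leq C\sum_{j\in\mathbb Z}\|\beta(2^{-j}D)v\|_{L^q}^2$. Under
\eqref{pq}, Bernstein's inequality gives
$\|\beta(2^{-j}D)v\|_{L^q}\leq C2^{j/p}\|\beta(2^{-j}D)\nabla v\|_{L^2}$. Using
this for $j<0$, we get
\begin{equation}\label{LP}
\|v\|_{L^q}^2\leq C\|\nabla v\|_{L^2}^2
+C\sum_{j\geq0}\|\beta(2^{-j}D)v\|_{L^q}^2.
\end{equation}

Since $\widehat\psi(\xi)=\int\psi(x)\cos(x\cdot\xi)\dd x>0$ for $|\xi|\leq2$, the
function $\theta=\beta/\widehat\psi$ is smooth, real and even. Put
$B_j=\theta(2^{-j}D)$, so that
\begin{equation}\label{factor}
\beta(2^{-j}D)v=\psi_{2^{-j}}*B_jv.
\end{equation}

\begin{lem}\label{comm}
Uniformly in $t$,
\[
\sum_{j\geq0}\Big(\|B_jg\|_{L^2}^2+4^j\big\|[B_j,a(t,\cdot)]g\big\|_{L^2}^2\Big)
\leq C\|g\|_{L^2}^2.
\]
\end{lem}

\begin{proof}
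The first sum is bounded by Plancherel's theorem. For the second, write
$a(t,x)=1+\int e^{ix\cdot\eta}c(t,\eta)\dd\eta$, where
$\int|\eta||c(t,\eta)|\dd\eta\leq C$ by \eqref{metric}. The operator
$2^je^{-ix\cdot\eta}[B_j,e^{ix\cdot\eta}]$ is the Fourier multiplier with symbol
\[
2^j\big(\theta(2^{-j}(\xi+\eta))-\theta(2^{-j}\xi)\big).
\]
This is at most $C|\eta|$ in absolute value, and for given $\xi,\eta$ it is
nonzero for at most four values of $j$. Hence
$\sum_j4^j\|[B_j,e^{ix\cdot\eta}]g\|_{L^2}^2\leq C|\eta|^2\|g\|_{L^2}^2$.
Minkowski's inequality in $\eta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

For $p=\infty$ the theorem follows from the energy estimate and Sobolev's
inequality. Let $p<\infty$. We may take $f\in\cD$ real, and it is enough to
estimate $u$ on $\cI=[s,s+\delta]$, where $s\in[0,T]$ and $\delta$ is given by
Theorem \ref{disp}. Mixed norms are taken over $\cI\times\R^n$, and $p',q'$ are
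the conjugate exponents.

Let $j\geq0$ and $h=2^{-j}$. Given a real
$F\in C_0^\infty((s,s+\delta)\times\R^n)$, put
\[
w(t)=\int_s^tV(t,\tau)\big(\psi_h*F(\tau)\big)\dd\tau,
\]
so that $Lw=\psi_h*F$ and $w$ has zero data at time $s$. The operator
$g\mapsto\partial_tV(t,\tau)(\psi_h*g)$ is uniformly bounded on $L^2$ by the
energy estimate. Interpolate this with Theorem \ref{disp}. Since
$n(1-2/q)=2+2/p$, its norm from $L^{q'}$ to $L^q$ is at most $CK_h(t-\tau)$,
where
\[
K_h(t)=h^{-2-\frac2p}\Big(1+\frac{|t|}h\Big)^{-\frac{(n-1)(p+1)}{np}}.
\]
We have $(n-1)(p+1)>2n$. Indeed $p\geq2$, which suffices if $n>3$, while for
$n=3$ the condition $q<\infty$ forces $p>2$. Therefore
$\|K_h\|_{L^{p/2}(\R)}=Ch^{-2}$ with $C<\infty$, and Young's inequality gives
$\|w_t\|_{L^pL^q}\leq Ch^{-2}\|F\|_{L^{p'}L^{q'}}$. From the energy identity
\[
\frac{\mathrm d}{\mathrm dt}\int\big(w_t^2+a|\nabla_xw|^2\big)\dd x
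=\int\big(a_t|\nabla_xw|^2+2w_tLw\big)\dd x
\]
and Gronwall's lemma we now obtain
\begin{equation}\label{dual}
\|\nabla_{t,x}w\|_{L^\infty L^2}^2
\leq C\|w_t\|_{L^pL^q}\|\psi_h*F\|_{L^{p'}L^{q'}}
\leq Ch^{-2}\|F\|_{L^{p'}L^{q'}}^2.
\end{equation}

The function $v=B_ju$ satisfies $Lv=\Div_x([B_j,a]\nabla_xu)$. By \eqref{factor}
and integration by parts,
\begin{multline*}
\int_\cI\!\int(\beta(hD)u)\,F\dd x\dd t=\int_\cI\!\int v\,Lw\dd x\dd t\\
=\int(vw_t-v_tw)(s+\delta,x)\dd x
-\int_\cI\!\int([B_j,a]\nabla_xu)\cdot\nabla_xw\dd x\dd t.
\end{multline*}
The spatial Fourier transform of $v$ is supported in $|\xi|\geq1/(2h)$, so
$\|v\|_{L^2}+\|v_t\|_{\dot H^{-1}}\leq Ch\|\nabla_{t,x}v\|_{L^2}$. We insert
\eqref{dual} and take the supremum over $\|F\|_{L^{p'}L^{q'}}=1$. This gives
\[
\|\beta(2^{-j}D)u\|_{L^pL^q}\leq C\|B_j\nabla_{t,x}u(s+\delta)\|_{L^2}
+C2^j\big\|[B_j,a]\nabla_xu\big\|_{L^2L^2}.
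\]
Finally we square and sum over $j$. By \eqref{LP}, Minkowski's inequality
($p\geq2$), Lemma \ref{comm} and the energy estimate,
\begin{align*}
\|u\|_{L^pL^q}^2
&\leq C\|\nabla_xu\|_{L^\infty L^2}^2
+C\sum_{j\geq0}\|\beta(2^{-j}D)u\|_{L^pL^q}^2\\
&\leq C\|\nabla_{t,x}u\|_{L^\infty L^2}^2\leq C\|f\|^2.
\end{align*}
Theorem \ref{local} is proved, and with it Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Be} M. Beals, \emph{Propagation and Interaction of Singularities in
Nonlinear Hyperbolic Problems}, Birkh\"auser, 1989.

\bibitem{Bu} N. Burq, \emph{Global Strichartz estimates for nontrapping
geometries: about an article by H. Smith and C. Sogge}, Comm. Partial
Differential Equations \textbf{28} (2003), 1675--1683.

\bibitem{CS} J. Cooper and W. Strauss, \emph{Scattering of waves by periodically
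moving bodies}, J. Funct. Anal. \textbf{47} (1982), 180--229.

\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential
Equations}, Springer, 1997.

\bibitem{Ka} L. Kapitanski, \emph{Some generalizations of the Strichartz--Brenner
inequality}, Leningrad Math. J. \textbf{1} (1990), 693--726.

\bibitem{Ki} Y. Kian, \emph{Global Strichartz estimates for the wave equation
with a time-periodic non-trapping metric}, arXiv:1102.4169; Asymptot. Anal.
\textbf{68} (2010), 41--76.

\bibitem{Kl1} S. Klainerman, \emph{Remarks on the global Sobolev inequalities in
the Minkowski space $\R^{n+1}$}, Comm. Pure Appl. Math. \textbf{40} (1987),
111--117.

\bibitem{Kl2} S. Klainerman, \emph{A commuting vectorfields approach to
Strichartz-type inequalities and applications to quasi-linear wave equations},
Int. Math. Res. Not. (2001), no.~5, 221--274.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null
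forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46}
(1993), 1221--1268.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, revised
edition, Academic Press, 1989.

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive
estimates for variable coefficient wave equations}, Math. Ann. \textbf{353}
(2012), 1183--1237.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of
Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc.
\textbf{6} (1993), 65--130.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.

\bibitem{Pe1} V. Petkov, \emph{Scattering Theory for Hyperbolic Operators},
North-Holland, 1989.

\bibitem{Pe2} V. Petkov, \emph{Global Strichartz estimates for the wave equation
with time-periodic potentials}, J. Funct. Anal. \textbf{235} (2006), 357--376.

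\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates for
nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations
\textbf{25} (2000), 2171--2183.

\bibitem{Wo} W. W. Y. Wong, \emph{A commuting-vector-field approach to some
dispersive estimates}, arXiv:1701.01460.

\end{thebibliography}

\end{document}
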